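\documentclass{amsart}

\usepackage{amssymb}

\title[Freeness of motivic generators]
{Freeness of motivic generators for multiple $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\Fl}{{\bf F}_\ell}
\newcommand{\ff}{\mathfrak f}
\newcommand{\FF}{\mathfrak F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\begin{abstract}
The motivic Galois group acts on the fundamental group of
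${\bf G}_m\backslash\mu_N$, and for general $N$ the action is not faithful.
We prove that at a cofinal set of levels the depth one generators become free,
in all weights simultaneously, once we omit the weight one generators whose
conductors lie in a short, arbitrarily placed range.
As a consequence Deligne's freeness theorem for $N=2,3,4,8$ extends to every
abelian number field, realized at an explicit level which does not depend on the weight.
The theorem comes from a free product decomposition which holds at every level
divisible by a sufficiently large power of $2$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The multiple $L$-values of level $N$,
$$
\sum_{0<n_1<\cdots<n_m}\frac{\zeta_1^{n_1}\cdots\zeta_m^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}}
\qquad(\zeta_1,\dots,\zeta_m\in\mu_N),
$$
are periods of the motivic fundamental groupoid of ${\bf G}_m\backslash\mu_N$ \cite{DG}.
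The unipotent motivic Galois group acts on this groupoid through
Enriquez' cyclotomic Grothendieck-Teichm\"uller group \cite{E},
which Furusho \cite{F} embedded into Racinet's double shuffle group \cite{R}.
The introduction of \cite{F} records two problems about this action:
whether it is faithful, and whether its image fills these two groups.
The image is known to fill the Grothendieck-Teichm\"uller group
for $N=1$ (\cite{O}, see also \cite{W}) and for $N=2$ \cite{H1}.

This paper concerns the first problem.
The action is faithful for $N=1$ by Brown \cite{Br}, for $N=2,3,4,8$ by Deligne \cite{De},
who also treats a variant for $N=6$, and for powers of $2$ and of $3$ by Hirose \cite{H2}.
It is not faithful for primes $N\geqslant5$, by Goncharov \cite{G}; see also \cite{Z}.
For $N>1$ the positive results come from a stronger fact:
the depth one terms of the motivic generators already generate a free Lie algebra
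under the Ihara bracket.
We show how much of this fact survives at levels with arbitrarily many prime factors.

Let $\fu_N$ be the motivic Lie algebra of level $N$.
It is free, and its abelianization is an explicit space
$V_N=\bigoplus_{n\geqslant1}V_{N,n}$ of functions on $\Z/N\Z$,
which we regard as depth one elements (\S\ref{motivic}).
The group $(\Z/N\Z)^\times$ acts on $V_N$,
so an element has a component for each Dirichlet character modulo $N$.
For a graded subspace $W\subset V_N$, let $\fg(W)$ be the Lie algebra which it generates
under the Ihara bracket, and let $\Lie(W)$ be the free Lie algebra on $W$.
For a prime $\ell$ dividing $N$ put
$$
c_\ell=1+v_\ell(2)+\max\bigl(\{0\}\cup\{v_\ell(q-1)\mid q\text{ an odd prime dividing }N\}\bigr).
$$
This number depends only on the set of prime divisors of $N$.

\begin{defn}\label{gap}
A {\it gap} at $\ell$ is a set of $c_\ell$ consecutive integers in $\{2,\dots,v_\ell(N)\}$.
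An element of $V_{N,1}$ {\it avoids} the gap if its $\chi$-component vanishes whenever
$v_\ell({\rm cond}\,\chi)$ lies in the gap.
A {\it chain} is a sequence $\ell_1,\dots,\ell_t$ of distinct prime divisors of $N$ such that
$(\Z/\ell_i^2\Z)^\times$ is generated by $-1,\ell_1,\dots,\ell_{i-1}$ for every $i$.
Given a chain and a gap at each of its members, we put
$$
W=\{\sigma\in V_{N,1}\mid \sigma\text{ avoids these gaps}\}\oplus\bigoplus_{n\geqslant2}V_{N,n}.
$$
\end{defn}

A chain starts with $2$, and the primes up to any bound, in increasing order, form a chain.
Our main theorem is the following.

\begin{thm}\label{main}
Suppose that all prime divisors of $N$ form a chain in some order, and choose a gap at each of them.
Then $\Lie(W)\to\fg(W)$ is an isomorphism.
Consequently any graded lift of $W$ to $\fu_N$ generates a subalgebra which acts faithfully on
the fundamental groupoid of ${\bf G}_m\backslash\mu_N$.
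\end{thm}

Thus every relation at such a level involves a weight one generator with conductor
in one of the gaps, wherever the gaps are placed.
Placing them at the top gives Deligne's theorem for all abelian fields.

\begin{thm}\label{abelian}
Let $n\geqslant2$, let $K$ be a subfield of $\Q(\mu_{n!})$, and put
$$N=n!\prod_{\ell\leqslant n}\ell^{c_\ell},\qquad \Delta=\Gal(\Q(\mu_N)/K).$$
Then the invariants $V_N^\Delta$ generate a free Lie algebra under the Ihara bracket.
Hence the motivic Lie algebra of $K$, with the units of $K$ and the rational primes $\leqslant n$
as extension classes of weight one, embeds through its $\Delta$-invariant generators
into the Lie algebras of Enriquez' and Racinet's groups of level $N$.
\end{thm}

Both theorems follow from a structure theorem in which the chain need not exhaust the primes.

\begin{thm}\label{product}
Choose a chain $\ell_1,\dots,\ell_t$ with $t\geqslant1$ and a gap at each $\ell_i$.
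Let $W^0\subset W$ consist of the functions supported on elements of order prime to
$\ell_1\cdots\ell_t$, and let $W^1$ be a graded complement of $W^0$ in $W$.
Then $W^0$ lies in weight one, and the natural map
$$\fg(W^0)*\Lie(W^1)\longrightarrow\fg(W)$$
from the free product of Lie algebras is an isomorphism.
\end{thm}

\begin{cor}\label{bounded}
Let $N=2^aN'$ with $N'$ odd and $a>c_2$, and let $\nu$ be the number of prime divisors of $N$.
Then $V_N$ has a graded subspace of codimension at most $2^{c_2-1}\varphi(N')+\nu-1$,
a bound independent of $a$, which generates a free Lie algebra and contains all weights $\geqslant2$.
\end{cor}

The chain hypothesis in theorem \ref{main} cannot be dropped (proposition \ref{necessary}).
The results fall short of faithfulness on the whole of $\fu_N$, because our method needs the gaps.
In particular theorem \ref{abelian} does not say that all mixed Tate periods of $K$
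are multiple $L$-values of level $N$.
We also leave open whether the double shuffle relation implies the pentagon equation.

The starting point of the proof is Deligne's idea \cite{De} of reducing modulo $\ell$
on words whose letters lie in one coset, where the Ihara action is close to concatenation.
That the error only has to be nilpotent is the idea of \cite{H2}.
At composite levels this fails, because some generators vanish on the coset and act there
by derivations which are not small.
We treat these generators as a Lie algebra $\fg_0$ of lower level
and apply the reduction to the ideal generated by the others.
Three further arguments make this possible.
An element of the $\fg_0$-module generated by the others is integral as soon as its restriction
to the coset is; this module is free; and alternating between two residue classes
turns linear independence into freeness.

The paper is organized as follows.
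The Ihara bracket is recalled in \S\ref{ihara} and the motivic generators in \S\ref{motivic}.
In \S\ref{blocks} we describe the action of $\fg_0$ by derivations on two blocks of letters.
The theorems are proved in \S\ref{proofs}, using five lemmas which are established in \S\ref{auxiliary}.

\section{Cyclotomic Ihara bracket}\label{ihara}
This section fixes our conventions on tangential derivations (cf.\ \cite{AT}) and the Ihara bracket.

For a finite set $I$, let $\FF_I$ be the free Lie $\Q$-algebra on $A$ and $B(p)$ ($p\in I$), not completed.
The ideal $\ff_I$ generated by the $B(p)$ is free on the letters
$$B(p;j)=\ad(A)^jB(p)\qquad(p\in I,\ j\geqslant0).$$
The degree in the $B(p)$ is the {\it depth}, and the {\it weight} is the depth plus the $A$-degree.
Given a prime $\ell$, an element of $\ff_I$ is {\it integral} if it has coefficients in $\Z_{(\ell)}$
as a non-commutative polynomial in these letters.
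Equivalently it is a $\Z_{(\ell)}$-combination of Lie monomials in them (\cite{Bo} Ch.~II \S3).

A {\it tangential derivation} is a tuple $u=(u_p)_{p\in I}$ in $\FF_I$.
It acts on $\FF_I$ by $u(A)=0$ and $u(B(p))=[B(p),u_p]$, and the tuples form a Lie algebra for
\begin{equation}\label{tuple}
[u,w]_p=u(w_p)-w(u_p)+[u_p,w_p].
\end{equation}
For $p\neq q$, let $t_{pq}=t_{qp}$ have the entry $B(q)$ at $p$, the entry $B(p)$ at $q$, and no other entries.
For distinct indices these satisfy the infinitesimal braid relations
\begin{equation}\label{braid}
[t_{pq},t_{rs}]=0,\qquad [t_{pq},t_{pr}]=[t_{pr},t_{qr}].
\end{equation}

Now let $I=G$ be a finite cyclic group, and let $\tau_x$ be the automorphism
fixing $A$ with $B(y)\mapsto B(x+y)$.
An element $\psi\in\ff_G$ gives the tuple $(\tau_x\psi)_{x\in G}$, whose action we denote by $D_\psi$.
Then \eqref{tuple} becomes the {\it Ihara bracket}
$$\langle\psi,\phi\rangle=D_\psi\phi-D_\phi\psi+[\psi,\phi].$$
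It is graded by depth and by $A$-degree, and $\psi\mapsto D_\psi$ is a representation.
For a subgroup $G'\subset G$ the inclusion $\ff_{G'}\subset\ff_G$ respects it.
The conventions of \cite{DG,E,R} differ from ours by signs and by $x\mapsto-x$,
which affects none of our statements.

For $X\subset G$, let $\PP_X$ be the free associative algebra on the $B(x;j)$ with $x\in X$,
and write $\psi|_X$ for the result of setting all other letters equal to zero.
The derivation $D_\psi$ descends to $\PP_X$, and
\begin{equation}\label{action}
s_\psi(w)=\psi|_X\cdot w+D_\psi(w)
\end{equation}
defines a representation of $(\ff_G,\langle\ ,\ \rangle)$ on $\PP_X$.

\section{Motivic generators}\label{motivic}
This section recalls the only motivic input, which is due to Deligne and Goncharov.

\begin{defn}
For $n\geqslant1$, let $V_{N,n}$ be the space of functions $\sigma:\Z/N\Z\to\Q$ with
$\sigma(-x)=(-1)^{n-1}\sigma(x)$ which satisfy the {\it distribution relation}
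\begin{equation}\label{distribution}
\sigma(qx)=q^{n-1}\sum_{qy=qx}\sigma(y)
\end{equation}
for all primes $q\mid N$ and all $x$.
For $n=1$ we require \eqref{distribution} only when $qx\neq0$, and we require $\sigma(0)=0$.
We identify $\sigma$ with $\sum_x\sigma(x)B(x;n-1)\in\ff_{\Z/N\Z}$.
\end{defn}

Let $E_N\subset\Q(\mu_N)^\times\otimes\Q$ be spanned by the numbers $1-\zeta$ with $1\neq\zeta\in\mu_N$.
It is also spanned by the units and the rational primes dividing $N$.
Let $\fu_N$ be the graded Lie algebra of the unipotent motivic Galois group of the category of
mixed Tate motives over $\Q(\mu_N)$ whose weight one extension classes lie in $E_N$.
The action of the motivic Galois group of $\Z[\mu_N,1/N]$ on the fundamental groupoid of
${\bf G}_m\backslash\mu_N$ factors through this category.

\begin{thm}[\cite{DG} \S2, \S5 and Th\'eor\`eme 6.8]\label{DGthm}
The Lie algebra $\fu_N$ is free.
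Its abelianization is dual to $E_N$ in weight one and to $K_{2n-1}(\Q(\mu_N))\otimes\Q$ in weight $n\geqslant2$.
Its action on the groupoid is given by a graded homomorphism
$\rho:\fu_N\to(\ff_{\Z/N\Z},\langle\ ,\ \rangle)$, and the depth one part of $\rho$ induces
a $(\Z/N\Z)^\times$-equivariant isomorphism $\fu_N^{\rm ab}\simeq V_N$.
\end{thm}

By the unit theorem, each non-trivial even character occurs exactly once in $V_{N,1}\otimes\C$,
and the trivial character occurs $\nu$ times, where $\nu$ is the number of prime divisors of $N\geqslant3$.
For $K\subset\Q(\mu_N)$ and $\Delta=\Gal(\Q(\mu_N)/K)$, let $\fu_{K,N}$ be the analogous free Lie algebra
over $K$, with weight one classes $E_N^\Delta$.
By Galois descent for rational $K$-groups, the surjection $\fu_N\to\fu_{K,N}$ maps
$V_N^\Delta$ isomorphically onto $\fu_{K,N}^{\rm ab}$.

\begin{rem}\label{lifts}
Suppose that $\Lie(W)\to\fg(W)$ is injective, and lift $W$ to homogeneous elements of
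$\ff_{\Z/N\Z}$ with the given depth one terms.
The lifts again generate a free Lie algebra.
Indeed, in a non-zero Lie polynomial in the lifts, the terms of smallest length $r$
give a non-zero component of depth $r$.
This applies to lifts in $\rho(\fu_N)$, and equally to lifts in the Lie algebras of the
groups of Enriquez and Racinet, which contain $\rho(\fu_N)$ (cf.\ \cite{F}).
\end{rem}

\section{Derivations on two blocks}\label{blocks}
This section expresses Ihara brackets with weight one elements of a subgroup
in terms of a linear action on that subgroup's free Lie algebra.

Let $G'$ be a finite cyclic group and let $I=\{x,x'\mid x\in G'\}$ be two copies of it.
Write $e_x=B(x)$ and $e'_x=B(x')$ in $\FF_I$.
Define a Lie homomorphism $\theta$ from $\FF_{G'}$ to the tangential derivations of $\FF_I$ by
$$
\theta(A)_x=0,\qquad\theta(A)_{x'}=-A,\qquad\theta(B(m))=\sum_{x\in G'}t_{x,(x+m)'}.
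$$
All $\theta(a)$ are invariant under simultaneous translation of the two copies.
By \eqref{tuple} and induction on $j$,
\begin{equation}\label{theta}
\theta(B(m;j))_x=\ad(A)^je'_{x+m},\qquad\theta(B(m;j))_{x'}=(-\ad A)^je_{x-m}.
\end{equation}

Let $c$ be an even function on $G'$ with $c(0)=0$, identified with $\sum_mc(m)B(m)$.
Its tuple is $\sum_{\{p,q\}}c(p-q)t_{pq}$.
For $\psi\in\ff_{G'}$, let $\tilde\psi$ be the tangential derivation of $\FF_I$
which is given by the tuple of $\psi$ on each copy separately.

\begin{prop}\label{equivariance}
We have $[\tilde c,\theta(a)]=\theta(D_ca)$ for all $a\in\FF_{G'}$.
\end{prop}

\begin{proof}
Both sides are derivations along $\theta$, so it suffices to treat the generators.
For $a=A$ both sides vanish by \eqref{tuple}.
By \eqref{braid},
$$
[\tilde c,t_{x,y'}]=\sum_kc(k)\bigl([t_{x,y'},t_{x+k,y'}]+[t_{x,y'},t_{x,(y+k)'}]\bigr).
$$
Put $y=x+m$ and sum over $x$.
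Since $c$ is even, the result is $\sum_kc(k)[\theta(B(m)),\theta(B(m+k))]=\theta(D_cB(m))$.
\end{proof}

Now let $G=C\times G'$.
For $\varepsilon\in C$ we call the letters $B(\varepsilon,m;j)$ the {\it block} $\varepsilon$.
For $a\in\ff_{G'}$, let $a^{(\varepsilon)}$ be the copy of $a$ in the block $\varepsilon$.
Let $P_\varepsilon(a)\in\ff_G$ be the image of the entry $\theta(a)_0$, at the unprimed index $0$,
under the substitution $e_x\mapsto B(0,x)$, $e'_x\mapsto B(\varepsilon,x)$.
The value $\varepsilon=0$ is allowed.

\begin{prop}\label{P}
The linear maps $P_\varepsilon:\ff_{G'}\to\ff_G$ have the following properties.
\begin{enumerate}
\item $P_\varepsilon(B(m;j))=B(\varepsilon,m;j)$.
If $a$ is integral, then so are $\theta(a)_0$ and $P_\varepsilon(a)$.
\item $P_\varepsilon(a)$ involves only the blocks $0$ and $\varepsilon$,
and each of its words contains a letter of the block $\varepsilon$.
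For $\varepsilon\neq0$ it becomes $a^{(\varepsilon)}$ when the block $0$ is set to zero.
\item $\langle c,P_\varepsilon(a)\rangle=P_\varepsilon(D_ca)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) follows from \eqref{theta} and \eqref{tuple}.
The same formulae show that, for $a\in\ff_{G'}$, the unprimed entries of $\theta(a)$ lie in the ideal
generated by the $e'_x$, and the primed entries lie in the ideal $(e)$ generated by the $e_x$.
Hence $\theta(a)$ acts as zero modulo $(e)$.
By \eqref{tuple}, the map $a\mapsto\theta(a)_0\bmod(e)$ is then a Lie homomorphism on $\ff_{G'}$.
It sends $B(m;j)$ to $\ad(A)^je'_m$, which gives (2).

For (3), take the entry at $0$ in proposition \ref{equivariance}:
$$
\theta(D_ca)_0=\tilde c(\theta(a)_0)-\sum_kc(k)[e_k,\theta(a)_k]+\Bigl[\sum_kc(k)e_k,\theta(a)_0\Bigr].
$$
Under the substitution the three terms become
$D_cP_\varepsilon(a)$, $-D_{P_\varepsilon(a)}c$ and $[c,P_\varepsilon(a)]$.
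\end{proof}

\section{Proofs of main theorems}\label{proofs}
This section proves theorem \ref{product} and deduces the other statements of the introduction.

\medskip
{\bf Proof of theorem \ref{product}.}
Let $G_i\subset\Z/N\Z$ be the subgroup of elements of order prime to $\ell_1\cdots\ell_{i-1}$,
and let $W_i\subset W$ consist of the functions supported on $G_i$.
Thus $W_1=W$ and $W_{t+1}=W^0$.
For $\sigma\in W_i$ of weight $n$ and $j<i$, the relation \eqref{distribution} reads
$\sigma(\ell_jx)=\ell_j^{n-1}\sigma(x)$ on $G_i$.
Multiplication by $\ell_j$ permutes $G_i$.
So for $i\geqslant2$ the space $W_i$ lies in weight one, and its elements are invariant under
$\ell_1,\dots,\ell_{i-1}$.

Fix $i\leqslant t$. We will find a graded complement $W'$ of $W_{i+1}$ in $W_i$ such that
\begin{equation}\label{onestep}
\fg(W_{i+1})*\Lie(W')\longrightarrow\fg(W_i)\quad\text{is injective.}
\end{equation}
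This map is clearly surjective, so induction gives the theorem for one complement of $W^0$.
Any other graded complement differs from it by an automorphism of the free product.

Put $\ell=\ell_i$, $G=G_i$, $G'=G_{i+1}$ and $\fg_0=\fg(W_{i+1})\subset\ff_{G'}$.
Write $G=C\times G'$ with $C=\Z/\ell^\beta\Z$, and write the gap at $\ell$ as $\{b+1,\dots,k\}$.
Then $1\leqslant b<k\leqslant\beta$ and $k-b=c_\ell$.
Let $H$ be the group of automorphisms of $G$ generated by $-1,\ell_1,\dots,\ell_{i-1}$.
Let $F$ be the automorphism $B(m)\mapsto B(\ell m)$ of $\ff_{G'}$, and let $d$ be its order.
The order of $G'$ is odd, and $v_\ell(d)\leqslant\max v_\ell(q-1)$, where $q$ runs over its prime divisors.
Therefore
\begin{equation}\label{size}
k-b>v_\ell(2d).
\end{equation}
The actions of $F$ and $H$ on $\ff_{G'}$ commute with the action $D$ of $\fg_0$,
because the elements of $W_{i+1}$ are invariant under them.

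\smallskip
{\it Step 1: the complement.}
For $\sigma\in W_i$ of weight $n$ and $\varepsilon\in C$, put
$$\sigma_\varepsilon=\sum_{m\in G'}\sigma(\varepsilon,m)B(m;n-1)\in\ff_{G'}.$$
Let $\Pi=\frac1d\sum_{j=0}^{d-1}F^j$.
For $n=1$, the function $\Pi\sigma_0$ on $G'$, extended by zero, lies in $W_{i+1}$.
Indeed it satisfies \eqref{distribution} for $\ell_1,\dots,\ell_i$ by invariance,
and it inherits the other distribution relations from $\sigma$.
It avoids the gaps because $\sigma\mapsto\Pi\sigma_0$ commutes with $(\Z/N\Z)^\times$.
This map is the identity on $W_{i+1}$.
We let $W'$ be the sum of its kernel and of the part of $W_i$ of weight $\geqslant2$.

\smallskip
{\it Step 2: expansion in blocks.}
Put $Z=U\fg_0\otimes W'$. For $z=\sum_\alpha u_\alpha\otimes\sigma_\alpha\in Z$ define
$$
z_\varepsilon=\sum_\alpha D(u_\alpha)\,(\sigma_\alpha)_\varepsilon\in\ff_{G'},\qquad
\Psi(z)=\sum_\alpha\ad(u_\alpha)\,\sigma_\alpha\in\ff_G,
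$$
where $\ad$ refers to the Ihara bracket. By proposition \ref{P} (1) and (3),
\begin{equation}\label{expansion}
\Psi(z)=\sum_{\varepsilon\in C}P_\varepsilon(z_\varepsilon).
\end{equation}
The space $Z$ is graded by weight and by $A$-degree.
Let $z$ have $A$-degree $a$, and put $T=\ell^aF$.
We claim that
\begin{align}
z_{h\varepsilon}&=\pm h(z_\varepsilon)&&(h\in H),\label{symmetry}\\
z_{\ell^j\varepsilon}&=T^j\sum_{\ell^j\varepsilon'=\ell^j\varepsilon}z_{\varepsilon'}
&&(\varepsilon\in C^\times,\ 1\leqslant j<\beta),\label{inner}\\
z_0&=Q\,T^\beta\sum_{\varepsilon\in C^\times}z_\varepsilon.\label{centre}
\end{align}
Here the sign depends only on $h$ and $a$, and
$$
Q=(1-T)^{-1}\quad(a>0),\qquad
Q=\frac1d\sum_{j=0}^{d-1}\Bigl(\frac{d-1}2-j\Bigr)F^j\quad(a=0).
$$
We also claim that, for $a=0$ and $\varepsilon\in C^\times$,
\begin{equation}\label{classes}
\sum_{\varepsilon'\equiv\varepsilon\bmod\ell^k}z_{\varepsilon'}
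\quad\text{depends only on }\varepsilon\bmod\ell^b.
\end{equation}

All operators in these identities commute with $\fg_0$, so we may assume $z=\sigma\in W'$.
Then \eqref{symmetry} is the symmetry of $\sigma$, and \eqref{inner} is \eqref{distribution} iterated.
Avoiding the gap means that the average of $\sigma$ over $1+\ell^kC$ is invariant under $1+\ell^bC$,
which gives \eqref{classes}.
On the block $0$, the relations \eqref{distribution} and \eqref{inner} give
$$(1-T)\sigma_0=T^\beta\sum_{\varepsilon\in C^\times}\sigma_\varepsilon,$$
up to a multiple of $B(0)$ if $a=0$.
For $a>0$ this is \eqref{centre}.
For $a=0$ we have $Q(1-F)=1-\Pi$, $QB(0)=0$ and $\Pi\sigma_0=0$, and \eqref{centre} follows again.

\smallskip
{\it Step 3: the map $z\mapsto(z_\varepsilon)_{\varepsilon\in C^\times}$ is injective.}
Suppose that $z=\sum_\alpha u_\alpha\otimes\sigma_\alpha$ lies in the kernel,
with the $u_\alpha$ linearly independent and all $\sigma_\alpha$ of the same weight $n$.
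For a character $\xi$ of $G'$ put $B_\xi=\sum_m\xi(m)B(m)$, and write
$\sigma_\alpha(\varepsilon,m)=\sum_\xi\hat\sigma_\alpha(\varepsilon,\xi)\xi(m)$.
The action of $\fg_0$ commutes with translations and with the injective map $\ad(A)$.
Separating eigenspaces of the translations, we get
$$
D\Bigl(\sum_\alpha\hat\sigma_\alpha(\varepsilon,\xi)u_\alpha\Bigr)B_\xi=0
$$
for all $\varepsilon\in C^\times$ and all $\xi$.
By lemma \ref{annihilator}, $\hat\sigma_\alpha(\varepsilon,\xi)=0$ for every faithful $\xi$.
By lemma \ref{fourier}, $\sigma_\alpha$ vanishes on $C^\times\times G'$.
Then $\sigma_\alpha=0$ by \eqref{inner} and \eqref{centre}.

\smallskip
{\it Step 4: reduction modulo $\ell$.}
Let $L\subset Z$ consist of the $z$ such that $z_\varepsilon$ is integral for all $\varepsilon\in C^\times$.
By step 3 it is a bigraded $\Z_{(\ell)}$-lattice in $Z$, of finite rank in each weight.
Let $E$ be the $\Fl$-vector space with basis the $B(m;j)$, $m\in G'$, and let ${\sf T}(E)$ be its tensor algebra.
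By the definition of $L$, the map
$$
\bar L=L/\ell L\longrightarrow\Fl[C]\otimes{\sf T}(E),\qquad
z\longmapsto\bar z=\sum_{\varepsilon\in C^\times}[\varepsilon]\otimes z_\varepsilon
$$
is injective.
Put $\pi=[\ell^k]-1\in\Fl[C]$. This element is nilpotent, and it is zero if $k=\beta$.
Filter $\Fl[C]$ by the powers of the ideal $(\pi)$, and give $\bar L$ the induced filtration $\Fil^\bullet$.

Take $X=(1+\ell C)\times G'$, and let $\bar\PP$ be the reduction modulo $\ell$ of the ring of integral elements of $\PP_X$.
Its part of depth $r$ is $\Fl[(1+\ell C)^r]\otimes E^{\otimes r}$, on which $(\ell C)^r$ acts by translating the blocks.
Filter this part by the powers of the augmentation ideal $J_r$ of the subgroup $(\ell^kC)^r$.
This makes $\bar\PP$ a filtered algebra.

By \eqref{expansion} and proposition \ref{P} (2),
\begin{equation}\label{restrictions}
\Psi(z)|_X=y(z):=\sum_{\varepsilon\in1+\ell C}z_\varepsilon^{(\varepsilon)},\qquad
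\Psi(z)|_{\ell C\times G'}=\sum_{\delta\in\ell C}P_\delta(z_\delta).
\end{equation}
Since $X-x=\ell C\times G'$ for $x\in X$, the second expression determines $D_{\Psi(z)}$ on $\PP_X$.
By lemma \ref{small}, the operator $s_{\Psi(z)}$ of \eqref{action} is therefore integral for $z\in L$.
We obtain a map
$$
\Phi:{\sf T}(\bar L)\longrightarrow\bar\PP,\qquad
z_1\otimes\cdots\otimes z_r\longmapsto s_{\Psi(z_1)}\cdots s_{\Psi(z_r)}(1).
$$
Let $\Phi_0$ be the algebra homomorphism with $\Phi_0(z)=y(z)$,
and give ${\sf T}(\bar L)$ the tensor product filtration.
By lemma \ref{raising}, $\Phi-\Phi_0$ maps $\Fil^n$ into $\Fil^{n+1}$.
By lemma \ref{alternation}, $\Phi_0$ maps $\Fil^n\smallsetminus\Fil^{n+1}$ outside $\Fil^{n+1}$.
The filtrations are finite, so $\Phi$ is injective.
As $L$ has finite rank in each weight, the map ${\sf T}(Z)\to\PP_X$ defined by the same formula over $\Q$
is injective as well.

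\smallskip
{\it Step 5: conclusion.}
Comparing universal properties gives
$$\fg_0*\Lie(W')=\fg_0\ltimes\Lie(Z),$$
and the map \eqref{onestep} restricts to $\Psi$ on $Z$.
Suppose that $g+w$ lies in its kernel, with $g\in\fg_0$ and $w\in\Lie(Z)$.
Apply the representation \eqref{action} to $1\in\PP_X$.
We have $s_g(1)=0$, since $g$ involves only the block $0$.
Hence $w\in{\sf T}(Z)$ maps to zero in $\PP_X$, and $w=0$ by step 4.
Then $g=0$. This proves \eqref{onestep} and theorem \ref{product}.
\qed

\medskip
{\bf Proof of theorem \ref{main}.}
If the chain contains all prime divisors of $N$, an element of $W^0$ has weight one and is supported at $0$.
So $W^0=0$, and theorem \ref{product} gives the first assertion.
The second follows from theorem \ref{DGthm} and remark \ref{lifts}.
\qed

\medskip
{\bf Proof of theorem \ref{abelian}.}
The primes $\leqslant n$ in increasing order form a chain.
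Indeed $-1$ generates $(\Z/4\Z)^\times$.
For odd $\ell$ the smaller primes generate a subgroup of $(\Z/\ell^2\Z)^\times$ containing $1,\dots,\ell-1$.
This subgroup surjects onto $(\Z/\ell\Z)^\times$, and it contains $(\ell-1)^2\equiv1-2\ell$, which has order $\ell$.

Choose the gaps $\{v_\ell(n!)+1,\dots,v_\ell(N)\}$.
The characters occurring in $V_N^\Delta$ have conductor dividing $n!$.
So $V_N^\Delta\subset W$, and it generates a free Lie algebra by theorem \ref{main}.
A graded lift of $V_N^\Delta$ generates a subalgebra of $\fu_N$ which maps isomorphically onto $\fu_{K,N}$.
By remark \ref{lifts}, $\rho$ is injective on it.
\qed

\medskip
{\bf Proof of corollary \ref{bounded}.}
Apply theorem \ref{product} to the chain $(2)$ and the gap $\{2,\dots,c_2+1\}$.
The characters occurring in $W^0$ have odd conductor.
So we may choose $W^1$ to contain the components of $V_{N,1}$ with $v_2({\rm cond}\,\chi)>c_2+1$.
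The remaining components have total dimension $\frac12\varphi(2^{c_2+1}N')+\nu-1$.
\qed

\medskip
Finally we show that some hypothesis like the chain condition is needed.

\begin{prop}\label{necessary}
Let $p$ be a prime dividing $N$.
Suppose that $-1$ and the other prime divisors of $N$ generate a proper subgroup $H_p$ of $(\Z/p\Z)^\times$.
Then $V_{N,1}$ contains two linearly independent elements which avoid all gaps and commute for the Ihara bracket.
\end{prop}

\begin{proof}
Identify $\Z/N\Z$ with $\frac1N\Z/\Z$.
For a function $f:(\Z/p\Z)^\times/H_p\to\Q$, put $\sigma_f(u/p^j)=p^{-j}f(u)$ for $j\geqslant1$ and $p\nmid u$,
and put $\sigma_f=0$ elsewhere.
One checks \eqref{distribution} directly, so $\sigma_f\in V_{N,1}$.
It involves only characters of conductor dividing $p$, so it avoids all gaps.

Let $S_j$ be the subgroup of order $p^j$, and let $\kappa_j$ be the sum of the $t_{xy}$
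over the pairs $\{x,y\}$ lying in a common coset of $S_j$.
The tuple of $\sigma_1$ is a linear combination of the $\kappa_j$.
By \eqref{braid}, $\kappa_j$ commutes with each of its summands, and with the sum of all $t_{xy}$
where $x$ and $y$ run over two distinct cosets.
Outside $S_j$ the function $\sigma_f$ is invariant under translation by $S_j$.
So its tuple is a combination of such elements, and $\langle\sigma_1,\sigma_f\rangle=0$.
Take $f$ non-constant.
\end{proof}

\section{Auxiliary lemmas}\label{auxiliary}
We now prove the five lemmas used in \S\ref{proofs}, keeping the notation of that section.

\begin{lem}\label{annihilator}
Let $\xi$ be a faithful character of $G'$.
Then $u\mapsto D(u)B_\xi$ is injective on $U\fg_0\otimes\C$.
\end{lem}

\begin{proof}
For a character $\eta$, let $e_\eta$ and $e'_\eta$ be the two copies of $B_\eta$ in the
two-block algebra of \S\ref{blocks}. From the definition of $\theta$,
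\begin{equation}\label{chord}
\theta(B_\xi)(e_\eta)=[e_{\eta/\xi},e'_\xi].
\end{equation}
By proposition \ref{equivariance}, $[\tilde\psi,\theta(a)]=\theta(D_\psi a)$ for all $\psi\in\fg_0$.
Let ${\bf 1}$ be the trivial character.
Then $\fg_0$ kills $B_{\bf 1}$, since $D_cB_{\bf 1}=\sum_{x,m}c(m)[B(x),B(x+m)]=0$ for even $c$.
Writing $\sum u'\otimes u''$ for the coproduct of $u$, we get from \eqref{chord}
$$
\theta\bigl(D(u)B_\xi\bigr)(e_{\bf 1})=\sum\bigl[\tilde u'e_{1/\xi},\,\tilde u''e'_\xi\bigr].
$$
The two entries of the bracket involve disjoint sets of letters.
So $D(u)B_\xi=0$ implies
\begin{equation}\label{coproduct}
\sum D(u')B_{1/\xi}\otimes D(u'')B_\xi=0.
\end{equation}

Suppose that the lemma fails. Choose a faithful $\xi$ and a homogeneous $u\neq0$ with $D(u)B_\xi=0$,
such that the weight of $u$ is minimal among all such pairs.
This weight is positive.
In smaller weights the maps for $\xi$ and for $1/\xi$ are both injective.
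So \eqref{coproduct} shows that $u$ is primitive, that is, $u=\psi\in\fg_0\otimes\C$.

Now $\tilde\psi$ commutes with $\theta(B_\xi)$ and kills $e'_\xi$.
If $D_\psi B_\eta=0$, then \eqref{chord} gives $[\tilde\psi e_{\eta/\xi},e'_\xi]=0$,
and so $D_\psi B_{\eta/\xi}=0$.
Start from $\eta={\bf 1}$. Since $\xi$ generates the character group, we obtain $D_\psi=0$.
Thus $[B(0),\psi]=0$ and $\psi$ is a multiple of $B(0)$.
The weight one elements of $\fg_0$ vanish at $0$, so $\psi=0$, a contradiction.
\end{proof}

\begin{lem}\label{fourier}
Let $\sigma\in W_i$ have weight $n$.
Suppose that $\hat\sigma(\varepsilon,\xi)=0$ for all $\varepsilon\in C^\times$ and all faithful $\xi$.
Then $\sigma$ vanishes on $C^\times\times G'$.
\end{lem}

\begin{proof}
We use descending induction on the order $r$ of $\xi$.
Let $r<|G'|$, and let $q$ be a prime dividing $|G'|/r$.
Every character $\xi$ of order $r$ is trivial on the $q$-torsion of $G'$.
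The Fourier transform of \eqref{distribution} gives, for $\varepsilon\in C^\times$,
$$q^n\hat\sigma(\varepsilon,\xi)=\sum_{\eta^q=\xi}\hat\sigma(q\varepsilon,\eta).$$
At most one of the characters $\eta$ has order $r$, and the others have order $qr$.
Let $M$ be the maximum of $|\hat\sigma(\varepsilon,\xi)|$ over the units $\varepsilon$ and the $\xi$ of order $r$.
The induction hypothesis gives $q^nM\leqslant M$, so $M=0$.
\end{proof}

\begin{lem}\label{small}
Let $z\in L$. Then $z_\delta$ is integral for all $\delta\in\ell C$.
If the class of $z$ lies in $\Fil^n\bar L$, then
$$
\sum_{\delta\in\ell C}[\delta]\otimes z_\delta\ \in\ \pi^{n+1}\Fl[\ell C]\otimes{\sf T}(E).
$$
\end{lem}

\begin{proof}
We may assume that $z$ is homogeneous of $A$-degree $a$.
If $a>0$, then $T$ is divisible by $\ell$ and $(1-T)^{-1}$ preserves integrality.
So all $z_\delta$ are divisible by $\ell$, by \eqref{inner} and \eqref{centre}.

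Let $a=0$. By \eqref{classes}, the sum $\sum_{\varepsilon\in C^\times}z_\varepsilon$ is divisible by $\ell^{k-b}$.
The operator $2dQ$ preserves integrality.
So $z_0$ is divisible by $\ell$, by \eqref{centre} and \eqref{size}.
The other $z_\delta$ are integral by \eqref{inner}, which also gives modulo $\ell$
$$
\sum_{\delta\in\ell C}[\delta]\otimes z_\delta=\sum_{j=1}^{\beta-1}(m_j\otimes F^j)(\bar z).
$$
Here $m_j:\Fl[C]\to\Fl[\ell C]$ is the ring homomorphism $[\varepsilon]\mapsto[\ell^j\varepsilon]$.
We have $m_j(\pi)=\pi^{\ell^j}$, which settles the case $n\geqslant1$.

For $n=0$ we must show that the coefficients of $(m_j\otimes1)(\bar z)$ sum to zero on each coset of $\ell^kC$.
Such a sum is the sum of the $z_\varepsilon$ over a union of classes of units modulo $\ell^k$.
Since $j\geqslant1$, this union is stable under adding $\ell^{k-1}$.
Since $k-1\geqslant b$, the sum is divisible by $\ell$, by \eqref{classes}.
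\end{proof}

\begin{lem}\label{raising}
Let $z\in\Fil^n\bar L$. Then $y(z)\in\Fil^n\bar\PP$, and
$D_{\Psi(z)}$ maps $\Fil^m\bar\PP$ into $\Fil^{m+n+1}\bar\PP$ for every $m$.
\end{lem}

\begin{proof}
For $S\subset\{1,\dots,r\}$, let $\iota_S:\Fl[C]\to\Fl[C^r]$ be induced by the homomorphism which puts
$\varepsilon$ in the coordinates in $S$ and $0$ in the others.
Let $\iota$ be this map for $S=\{1,\dots,r\}$.
All $\iota_S$ are ring homomorphisms, and they send $\pi$ into $J_r$.
The part of depth $r$ of $y(z)$ is obtained by restricting $\bar z$ to $1+\ell C$ and applying $\iota$.
This gives the first assertion.

The map $D_{\Psi(z)}$ is a derivation and the filtration is multiplicative.
So it suffices to treat $\lambda\otimes B(x;j)$ with $\lambda\in\pi^m\Fl[1+\ell C]$ and $x\in G'$.
For $a\in\ff_{G'}$ expand
$$\ad(A)^j[e_x,\theta(a)_x]=\sum_w\gamma_w(a)\,w,$$
where $w$ runs over the words in the letters $\ad(A)^pe_y$ and $\ad(A)^pe'_y$.
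The linear forms $\gamma_w$ are integral by proposition \ref{P} (1).
Let $S(w)$ be the set of positions of the primed letters of $w$,
and let $|w|\in{\sf T}(E)$ be the word $w$ with the primes erased.
When $\tau_{(\varepsilon,x)}$ is applied to $P_\delta(z_\delta)$,
the unprimed letters go to the block $\varepsilon$ and the primed letters to the block $\varepsilon+\delta$.
Hence, by \eqref{restrictions},
$$
D_{\Psi(z)}\bigl(\lambda\otimes B(x;j)\bigr)
=\sum_w\iota_{S(w)}\Bigl(\sum_{\delta\in\ell C}\gamma_w(z_\delta)[\delta]\Bigr)\,\iota(\lambda)\otimes|w|.
$$
By lemma \ref{small} the inner sum lies in $\pi^{n+1}\Fl[\ell C]$.
So every term lies in $\Fil^{m+n+1}$.
\end{proof}

\begin{lem}\label{alternation}
If $\phi\in{\sf T}(\bar L)$ lies in $\Fil^n$ but not in $\Fil^{n+1}$,
then $\Phi_0(\phi)\notin\Fil^{n+1}\bar\PP$.
\end{lem}

\begin{proof}
For a class $Y$ of units modulo $\ell^2$, put
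$$p_Y(z)=\sum_{\varepsilon\in Y}[\varepsilon]\otimes z_\varepsilon\in\Fl[Y]\otimes{\sf T}(E).$$
Since $k\geqslant2$, the filtration of $\Fl[C]$ respects its decomposition into classes modulo $\ell^2$.
The group $H$ preserves this filtration, and by the chain condition it permutes the classes of units transitively.
So by \eqref{symmetry}, $z$ lies in $\Fil^m$ if and only if $p_Y(z)$ does.
Thus each $p_Y$ is an injection which is strictly compatible with the filtrations.
The same then holds for tensor products of such maps.

Put $Y_s=1+\ell^2C$ for odd $s$ and $Y_s=1+\ell+\ell^2C$ for even $s$.
For $r\geqslant1$ define a linear map
$$
R_r:\bar\PP\longrightarrow\bigotimes_{s=1}^r\bigl(\Fl[Y_s]\otimes{\sf T}(E)\bigr)
$$
as follows.
Suppose that a word is a product $w_1\cdots w_r$ of non-empty words such that all letters of $w_s$
have their blocks in $Y_s$. Such a factorization is unique.
We send the word to $\bigotimes_s[\varepsilon_s]\otimes|w_s|$, where $\varepsilon_s$ is the block of the first letter of $w_s$
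and $|w_s|$ is $w_s$ with the blocks forgotten.
We send all other words to zero.
For fixed lengths of the $w_s$, the map $R_r$ is induced by a coordinate projection between powers of $C$.
It therefore preserves the filtrations.

Every word of $y(z)$ is non-empty and lies in a single block.
Hence $R_r\Phi_0$ vanishes on $\bar L^{\otimes r'}$ for $r'<r$,
and it equals $p_{Y_1}\otimes\cdots\otimes p_{Y_r}$ on $\bar L^{\otimes r}$.
Write $\phi=\sum_r\phi_r$ with $\phi_r\in\bar L^{\otimes r}$,
and take the largest $r$ with $\phi_r\notin\Fil^{n+1}$.
If $r=0$, the constant term of $\Phi_0(\phi)$ proves the assertion.
Otherwise $\Phi_0$ preserves the filtrations by lemma \ref{raising}, so that
$$
R_r\Phi_0(\phi)\equiv(p_{Y_1}\otimes\cdots\otimes p_{Y_r})(\phi_r)\not\equiv0
\pmod{\Fil^{n+1}}.
$$
Therefore $\Phi_0(\phi)\notin\Fil^{n+1}\bar\PP$.
\end{proof}

\end{document}
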